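# The Price of Beating One Quarter in Fully Dynamic Unconstrained Submodular Maximization

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the maximization of a non-negative submodular function, with no constraint, while elements are inserted and deleted. A uniformly random subset is a $1/4$-approximation and needs no oracle queries, whereas recomputing after every update gives $1/2$. We determine the cost of improving on the random subset. For every fixed $\varepsilon\in(0,1/4]$, maintaining a $(1/4+\varepsilon)$-approximation over $n$ updates takes $n^{\Theta(\varepsilon^{3/2})}$ amortized queries. In particular, $1/4$ is the best constant achievable with polylogarithmic, or even subpolynomial, update time. Our algorithm obtains ratio $1/4+\Omega(K^{-2/3})$ with $O(K^6n^{1/K}\log n)$ queries per update, improving the previous ratio $1/4+\Omega(K^{-2})$. The matching lower bound holds for directed cut functions, even when the update sequence is known in advance.

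## 1 Introduction

Unconstrained maximization is the most basic optimization problem for non-monotone submodular functions. Given oracle access to a non-negative submodular function $f$, the task is to find a set $S$ maximizing $f(S)$. It includes maximum cut and maximum directed cut, and many algorithms for constrained problems use it as a subroutine.

The static problem is settled. Feige, Mirrokni and Vondrák [11] showed that a uniformly random subset achieves ratio $1/4$, and that any constant above $1/2$ requires exponentially many queries. The randomized double greedy algorithm of Buchbinder, Feldman, Naor and Schwartz [7] attains $1/2$ with linearly many queries.

In this paper the available elements change over time. We ask how much of the gap between $1/4$ and $1/2$ can be recovered without reading the whole dataset after each change.

### 1.1 The Fully Dynamic Approach

An oblivious adversary fixes $f$ and a sequence of $n$ insertions and deletions. After each update, the algorithm outputs a subset of the present elements and is compared with the best such subset. Its cost is the amortized number of queries.

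The state of the art is due to Hajiaghayi [12]. For every fixed $K\ge2$, he maintains a $(1/4+\Omega(K^{-2}))$-approximate set with $\tilde O(n^{1/K})$ queries per update. He also shows that the optimal *value* can be estimated within a factor $\sqrt2-1-\varepsilon$ with polylogarithmically many queries.

These results leave two questions open. Can a *set* beating $1/4$ by a constant be maintained in polylogarithmic time? If not, what is the trade-off between ratio and update time? We know of no earlier impossibility result beyond the static bound of $1/2$.

| Reference | Result | Ratio | Queries per update |
|---|---|---|---|
| [11] | Algorithm | $1/4$ | $0$ |
| [7], recomputed | Algorithm | $1/2$ | $O(n)$ |
| [12] | Algorithm | $1/4+\Omega(K^{-2})$ | $\tilde O(n^{1/K})$ |
| Theorem 3.1 (this work) | Algorithm | $1/4+\Omega(K^{-2/3})$ | $\tilde O(n^{1/K})$ |
| Corollary 4.3 (this work) | Impossibility | at most $1/4+O(K^{-2/3})$ | $\tilde O(n^{1/K})$ |
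| Corollary 4.3 (this work) | Impossibility | at most $1/4+o(1)$ | $n^{o(1)}$ |

*Table 1: Results for maintaining a solution. Here $K$ is fixed and $\tilde O$ hides factors polylogarithmic in $n$.*

### 1.2 Our Results

We answer both questions. For all sufficiently large $n$ and all $q$ with $\log^{15}n\le q\le n$, the best ratio achievable with $q$ queries per update is

$$\frac14+\Theta\left(\Big(\frac{\log q}{\log n}\Big)^{2/3}\right),$$

where the hidden constants are absolute. We have not tried to optimize them.

The algorithm only queries sets of present elements. The lower bound allows queries to arbitrary sets, and allows the algorithm to know all updates in advance.

Combined with the estimator of [12], the lower bound separates maintaining a good solution from estimating the optimal value. It also shows that no algorithm for non-monotone objectives under general cardinality or matroid constraints can beat $1/4$ by a constant with $n^{o(1)}$ queries per update.

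### 1.3 Our Techniques

Our starting point is the deletion robust summary of Dütting, Fusco, Lattanzi, Norouzi-Fard and Zadimoghaddam [9]. They build a random core by sampling among elements of high marginal value, so that no element is likely to be chosen. This one property protects the core against deletions and also limits the harm it can do to a non-monotone objective. A small reservoir of valuable elements is saved for later, and the elements of low marginal value are dropped.

Without a constraint, the elements of low marginal value may carry almost all of the optimum. We therefore build the solution *out of them*. In the presence of the core, deleting a few of them costs little, however they were selected. We apply the construction again to the reservoir and the newly inserted elements, and so on. This gives $K$ blocks that are rebuilt at geometrically increasing frequencies. Decisions about a block may depend on earlier blocks, but not on later ones.

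Next we show that if the random subset is close to ratio $1/4$, then $f$ behaves like a cut function whose arcs go from the optimum to its complement. Running double greedy inside the blocks takes care of all arcs except those pointing to an earlier block. For these arcs we switch entire blocks on and off at random. Favouring late blocks gains on long arcs, and negative correlation between nearby blocks gains on short arcs. The two effects balance at length $K^{2/3}$.

The lower bound shows that this picture is accurate. We construct a weighted acyclic digraph on $K$ vertices whose directed cuts contain at most a $1/4+O(K^{-2/3})$ fraction of the weight. We replace its vertices by blocks, and redirect each arc to a small hidden part of its head block. The optimum avoids the hidden parts and cuts almost every arc. An algorithm with few queries cannot do much better than a cut of the original digraph.

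### 1.4 Related Work

Dynamic submodular maximization was introduced by Lattanzi et al. [13] and Monemizadeh [15], for monotone objectives under a cardinality constraint. There, ratio $1/2-\varepsilon$ is achievable in polylogarithmic time [13, 3], and Chen and Peng [8] proved that any constant above $1/2$ requires polynomial update time. We borrow from [8] the idea of generating updates by a depth-first traversal of a tree.

For monotone objectives over matroids, ratio $1/4-\varepsilon$ was obtained in [10, 5], and with polylogarithmic update time in [6]. Non-monotone objectives under a cardinality constraint $k$ were studied in [4], with update time polynomial in $k$. Levels that are rebuilt at different frequencies are standard in this literature.

Our core is sampled with probabilities inversely proportional to marginal values. This idea is due to Zhang, Tatti and Gionis [16], and it replaces the value buckets of [9].

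Alon et al. [2] showed that an acyclic digraph may have no directed cut with more than a $1/4+o(1)$ fraction of its arcs. For weighted acyclic digraphs on $K$ vertices, Ai et al. [1] prove that the fraction $1/4+\Omega(K^{-2/3})$ is always attainable, and give examples with $1/4+O(K^{-1/2})$. Our treatment of long and short arcs is a submodular counterpart of arguments in these papers, and our digraph is a smoothly weighted version of their overlapping transitive tournaments. We do not use their results.

## 2 Problem formulation and preliminary results

Let $V$ be a finite ground set and $f:2^V\to\mathbb R_{\ge0}$. We write $f(X\mid Y)=f(X\cup Y)-f(Y)$ and identify an element with its singleton. The function $f$ is *submodular* if $f(X\mid Y)\ge f(X\mid Y')$ whenever $Y\subseteq Y'$ and $X\cap Y'=\emptyset$. We assume neither monotonicity nor $f(\emptyset)=0$.

A non-negative submodular function is subadditive, and $T\mapsto f(V\setminus T)$ is again non-negative and submodular. We write $[K]=\{1,\dots,K\}$, and $\log$ has base two.

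### 2.1 The Fully Dynamic Model

The function $f$ and a sequence of at most $n$ updates are fixed in advance. Each update inserts or deletes one element, and deleted elements may be inserted again. Let $V_i$ be the set of elements present after update $i$, with $V_0=\emptyset$, and let $\mathrm{OPT}_i=\max_{S\subseteq V_i}f(S)$.

An algorithm is an *$\alpha$-approximation* if after every update $i$ it outputs a subset of $V_i$ of expected value at least $\alpha\,\mathrm{OPT}_i$. It makes *$q$ queries per update* if its expected total number of value queries is at most $qn$ on every instance. As in [8, 10], only oracle queries are counted. We assume that $n$ is known; otherwise one restarts whenever the number of updates doubles.

### 2.2 Preliminary Results

We need three facts about a non-negative submodular function $f$. The first is immediate from submodularity.

**Lemma 2.1.** *Let $T$ be an ordered set, and let $c_e$ be the marginal value of $e\in T$ with respect to its predecessors in $T$. Then every $T'\subseteq T$ satisfies*

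$$f(T')\ge f(\emptyset)+\sum_{e\in T'}c_e=f(T)-\sum_{e\in T\setminus T'}c_e .$$

The second is due to Lovász [14]. It contains the sampling lemma used in [9].

**Lemma 2.2 (Sampling Lemma).** *Let $T$ be a random set and let $x_e=\mathbb P(e\in T)$. Then*

$$\mathbb E[f(T)]\ge\int_0^1 f(\{e:x_e\ge\lambda\})\,d\lambda .$$

*Proof.* Order the ground set by non-increasing $x_e$. Lemma 2.1 gives $\mathbb E[f(T)]\ge f(\emptyset)+\sum_e x_ec_e$, which equals the integral. ∎

The third is a stability version of the analysis of the random subset in [11].

**Lemma 2.3 (Stability Lemma).** *Let $B=O\cup N$ with $O\cap N=\emptyset$. Let $R$ be a uniformly random subset of $B$, and put $\Delta=\mathbb E[f(R)]-f(O)/4$. For all $X\subseteq O$ and $Y\subseteq N$:*

- *(a) $f(Y)\le16\Delta$;*
- *(b) $f(X\cup N)\le16\Delta$;*
- *(c) $f(X\mid (O\setminus X)\cup Y)\ge f(X\cup Y)-16\Delta$.*

*Proof.* The set $R$ meets the four parts $X$, $O\setminus X$, $Y$, $N\setminus Y$ independently. Apply Lemma 2.2 to one part at a time, conditioning on the others. It follows that $16\,\mathbb E[f(R)]$ is at least the sum of $f$ over the sixteen unions of parts.

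Let $Y'$ range over the list $\emptyset,\,Y,\,N\setminus Y,\,N$, and define

$$\psi(Y')=f(X\cup Y')+f((O\setminus X)\cup Y')-f(O\cup Y').$$

Submodularity gives $\psi(Y')\ge f(Y')\ge0$. The sum over the sixteen unions equals

$$\sum_{Y'}\big[f(Y')+\psi(Y')+2f(O\cup Y')\big].$$

Submodularity also gives $\sum_{Y'}f(O\cup Y')\ge2f(O)+2f(B)$. Hence

$$16\Delta\ge4f(B)+\sum_{Y'}\psi(Y').$$

Part (c) is the inequality $\psi(Y)\le16\Delta$. Part (a) follows from $f(Y)\le\psi(Y)$, and part (b) from $f(X\cup N)\le\psi(N)+f(B)$. ∎

## 3 Dynamic Algorithm

We first describe a data structure that is given a guess $v>0$ of the optimal value. The guess is removed at the end of the analysis. For an integer $m\ge1$, set

$$\ell=2(m+1)^2+1,\qquad K=m\ell,\qquad \delta=\frac{m+1}{2\ell},\qquad \rho=\frac1{10^4K\ell}.$$

These parameters satisfy $\delta\le1/8$, $\delta^2\le1/(8\ell)$ and $\ell^3\le9K^2$. Let $r=\lceil n^{1/K}\rceil$, and for $0\le t\le K$ let

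$$d_t=r^{K-t},\qquad \theta_t=\rho v/d_t .$$

The structure has levels $1,\dots,K$, all of which are built empty at time $0$. Level $t$ is rebuilt whenever the number of updates is a multiple of $d_t$. Thus, when a level is rebuilt, so are all later levels.

A rebuild of level $t$ splits its input $U_t$ into a *core* $Q_t$, a *block* $B_t$ and a *reservoir* $H_t$. The reservoir is left to the later levels.

> **Algorithm 1: Sieve$(t)$, run after update $i$**
>
> 1. Set $U_t\leftarrow V_i\setminus\bigcup_{s<t}(U_s\setminus H_s)$ and $Q_t,B_t,H_t\leftarrow\emptyset$.
> 2. If $t=K$, set $B_K\leftarrow U_K$ and stop.
> 3. For each $e\in U_t$, in a fixed order, compute $w(e)\leftarrow f(e\mid Q_t)$.
>    - If $w(e)\le\theta_t$, add $e$ to $B_t$.
>    - Otherwise call $e$ *heavy*. Add it to $Q_t$ with probability $\rho\theta_t/w(e)$, and to $H_t$ with the remaining probability.
> 4. If $|H_t|>2d_t/\rho^3$, the level *overflows*: set $H_t\leftarrow\emptyset$.

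Let $D_t$ be the set of elements inserted or deleted since level $t$ was last built. Once an update has been processed, $|D_t|<d_t$, and in particular $D_K=\emptyset$. An element of $Q_t\cup B_t$ is *stale* if it lies in $D_t$.

Write $Q=\bigcup_tQ_t$ and $B=\bigcup_tB_t$. For $T\subseteq Q\cup B$, let $T^\circ$ be $T$ without its stale elements. All elements of $T^\circ$ are present.

Split $[K]$ into $m$ consecutive *windows* of $\ell$ levels each. At initialization we draw two random subsets of $[K]$, independently of everything else.

- **The tilted set $Z^{\rm tilt}$.** Draw $j$ uniformly from $\{0,\dots,m\}$. Independently include each $t\le j\ell$ with probability $1/2-\delta$, and each $t>j\ell$ with probability $1/2+\delta$.
- **The balanced set $Z^{\rm bal}$.** Write $\ell=2h+1$. Independently for each window, choose the size $h$ or $h+1$ with a fair coin, and include a uniformly random subset of the window of that size.

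For each of these two sets $Z$ we maintain a solution $S^Z=\bigcup_tS^Z_t$ with $S_t^Z\subseteq B_t$. Its parts are computed by the deterministic double greedy algorithm of [7].

> **Algorithm 2: Extend$(t,Z)$**
>
> 1. If $t\notin Z$, set $S_t^Z\leftarrow\emptyset$ and stop.
> 2. Set $C_t\leftarrow Q_t\cup\big(\bigcup_{s<t}S_s^Z\big)^\circ$, $X\leftarrow\emptyset$ and $Y\leftarrow B_t$.
> 3. For each $e\in B_t$, in a fixed order:
>    - Compute $a_e\leftarrow f(e\mid C_t\cup X)$ and $b_e\leftarrow-f(e\mid C_t\cup (Y\setminus e))$.
>    - If $a_e\ge b_e$, add $e$ to $X$. Otherwise remove $e$ from $Y$.
> 4. Set $S_t^Z\leftarrow X$.

After update $i$ we go through the levels $t$ for which $d_t$ divides $i$, in increasing order. For each of them we run Sieve, and then Extend for both sets $Z$. Finally we evaluate four candidates and store the best:

1. a uniformly random subset of $V_i$;
2. $(Q\cup R)^\circ$, where $R$ is a uniformly random subset of $B$;
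3. $(S^Z)^\circ$ for $Z=Z^{\rm tilt}$;
4. $(S^Z)^\circ$ for $Z=Z^{\rm bal}$.

**Theorem 3.1.** *There is an absolute constant $c>0$ such that, for every integer $1\le K\le\log n$, fully dynamic unconstrained submodular maximization has a $(1/4+cK^{-2/3})$-approximation algorithm with $O(K^6n^{1/K}\log n)$ queries per update. The algorithm only queries sets of present elements.*

*Proof.* Rounding $K$ up to the next number of the form $m\ell$ changes it by at most a constant factor. We therefore assume $K=m\ell$.

We begin with the number of queries for one guess. We have $|U_1|\le n\le d_0$. For $t\ge2$, each element of $U_t$ lies in $H_{t-1}$ or has been updated since level $t-1$ was built. Thus $|U_t|\le3d_{t-1}/\rho^3$ for all $t$. A rebuild of level $t$ makes $O(|U_t|)$ queries and happens once every $d_t$ updates. The amortized cost is therefore

$$O(Kr/\rho^3)=O(K^4\ell^3r)=O(K^6n^{1/K}).\tag{1}$$

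We turn to the approximation ratio. Fix a time $i$ and an optimal set $O^*\subseteq V_i$, and suppose that $f(O^*)\le v$. All sets below refer to this time.

The sets $D_t$ are not random, because the updates and the rebuilding schedule are fixed. The sets $U_t\setminus H_t$ are pairwise disjoint, so all cores and blocks are pairwise disjoint. Level $K$ has just been rebuilt, so $V_i\subseteq Q\cup B$ unless some level overflowed in its latest rebuild.

Define

$$g(T)=f(Q\cup T)\quad(T\subseteq B),\qquad O=O^*\cap B,\qquad N=B\setminus O .$$

The function $g$ is non-negative and submodular. Its domain includes the stale elements of $B$. Put $\xi=2K\rho v$. Our first lemma is the counterpart of the robustness argument of [9].

**Lemma 3.2.** *The following hold:*

- *(i) $\mathbb E[g(O)]\ge f(O^*)-\xi$;*
- *(ii) $\mathbb E\big[\max_{T\subseteq B}\big(g(T)-f((Q\cup T)^\circ)\big)\big]\le\xi$.*

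*Proof.* Fix $t<K$. By the sampling rule, every element $e$ satisfies $\mathbb P(e\in Q_t)\le\rho$ and

$$\mathbb E\big[w(e)\mathbf 1_{\{e\in Q_t\}}\big]=\rho\theta_t\,\mathbb P(e\text{ is heavy at level }t).\tag{2}$$

Since $Q_t\setminus D_t\subseteq V_i$, Lemma 2.1 gives

$$\sum_{e\in Q_t\setminus D_t}w(e)\le f(Q_t\setminus D_t)\le v.$$

Summing (2) over $e\notin D_t$, the expected number of heavy elements outside $D_t$ is at most $v/(\rho\theta_t)=d_t/\rho^2$. The expected number of all heavy elements is thus at most $2d_t/\rho^2$. By Markov's inequality, level $t$ overflows with probability at most $\rho$.

It follows that each element of $O^*$ lies in $Q\cup O$ with probability at least $1-K\rho$. Every other element lies in $Q\cup O$ with probability at most $K\rho$. Lemma 2.2 yields $\mathbb E[g(O)]\ge(1-2K\rho)f(O^*)$, which proves (i).

For (ii), order $Q\cup T$ by listing the cores first, each in its order of construction. With respect to its predecessors, an element $e\in Q_t$ has marginal value at most $w(e)$. An element of $B_t$ with $t<K$ has marginal value at most $\theta_t$. By Lemma 2.1, removing the stale elements loses at most

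$$\sum_{t<K}\Big(d_t\theta_t+\sum_{e\in Q_t\cap D_t}w(e)\Big).$$

This quantity does not depend on $T$. By (2), its expectation is at most $K(\rho v+\rho^2v)\le\xi$. ∎

Let $R_0$ and $R$ be uniformly random subsets of $V_i$ and $B$, respectively. Define

$$\Delta_0=\mathbb E_{R_0}[f(R_0)]-\tfrac14f(O^*),\qquad \Delta=\mathbb E_R[g(R)]-\tfrac14g(O).$$

The number $\Delta_0$ is deterministic, while $\Delta$ depends on the outcome of the sieves. If either is large, one of the first two candidates is good. We now bound the other two candidates in terms of these quantities.

Let $O_t=O\cap B_t$ and $N_t=N\cap B_t$. For $I\subseteq[K]$, write $B_I$, $O_I$ and $N_I$ for the corresponding unions over $t\in I$. For $Z\subseteq[K]$, define

$$\nu_t(Z)=g\big(O_t\mid O_{[t-1]}\cup N_{Z\cap[t-1]}\big),\qquad \operatorname{val}(Z)=\sum_{t\in Z}\nu_t(Z).$$

Note that $\nu_t(Z)$ depends on $Z$ only through $Z\cap[t-1]$.

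**Lemma 3.3.** *For every outcome of the sieves and every $Z$,*

$$f\big((S^Z)^\circ\big)\ge\operatorname{val}(Z)-16\Delta_0-16\Delta-\xi .$$

*Proof.* We drop the superscript $Z$. Fix $t\in Z$ and follow the hybrid set $(O_t\cup X)\cap Y$ during the latest run of Extend$(t,Z)$. It starts as $O_t$, ends as $S_t$, and always lies between $X$ and $Y$. Its marginal value with respect to $C_t$ changes in only two cases.

- An element $e\notin O_t$ is added. By submodularity the value drops by at most $b_e$, and $b_e\le a_e$.
- An element $e\in O_t$ is removed. The value drops by at most $a_e$, and $a_e\le b_e$.

Therefore

$$\sum_{e\in S_t}a_e=f(S_t\mid C_t)\ge f(O_t\mid C_t)-\sum_{e\in S_t\setminus O}a_e-\sum_{e\in O_t\setminus S_t}b_e .$$

Since $C_t\subseteq Q\cup O_{[t-1]}\cup N_{Z\cap[t-1]}$, we have $f(O_t\mid C_t)\ge\nu_t(Z)$. Put $E=O_Z\setminus S$. Summing over $t\in Z$ gives

$$\operatorname{val}(Z)\le\sum_{e\in S}a_e+\sum_{e\in S\setminus O}a_e+\sum_{e\in E}b_e .\tag{3}$$

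Order $B$ by level, and within a level by the order of the scan. Let $T\subseteq S$ and $e\in T^\circ\cap B_t$. The predecessors of $e$ in $T^\circ$ are not stale now, so they were not stale when $e$ was scanned. They therefore belonged to $C_t\cup X$ at that moment, and submodularity gives $\sum_{e\in T^\circ}a_e\le f(T^\circ)$.

A stale element of $B_t$ has $a_e\le\theta_t$, because $Q_t\subseteq C_t$. The stale elements thus contribute at most $K\rho v=\xi/2$ in total, so

$$\sum_{e\in T}a_e\le f(T^\circ)+\xi/2 .$$

Apply this to $T=S$ and to $T=S\setminus O$. In the second case $T^\circ\subseteq V_i\setminus O^*$, so Lemma 2.3(a), applied to $f$ on $V_i$, gives $f(T^\circ)\le16\Delta_0$. The first two sums in (3) are together at most $f(S^\circ)+16\Delta_0+\xi$.

For the last sum, let $E_{\le e}$ consist of $e\in E$ and its predecessors in $E$. When $e$ was scanned, $C_t\cup(Y\setminus e)$ was contained in $Q\cup(B\setminus E_{\le e})$. Hence $b_e\le-g(e\mid B\setminus E_{\le e})$. These bounds telescope:

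$$\sum_{e\in E}b_e\le g(B\setminus E)-g(B)\le16\Delta .$$

The final step is Lemma 2.3(b) for $g$, which applies because $N\subseteq B\setminus E$. ∎

The next lemma is the source of the gain over $1/4$.

**Lemma 3.4.** *For every outcome of the sieves, with expectations taken over the two random sets of levels,*

$$\mathbb E[\operatorname{val}(Z^{\rm tilt})]+\mathbb E[\operatorname{val}(Z^{\rm bal})]\ge\Big(\frac12+\frac1{8\ell}\Big)g(O)-32\Delta .$$

*Proof.* A bar denotes the complement in $[K]$. For all $I,Z\subseteq[K]$ we have

$$\sum_{t\in I}\nu_t(Z)\ge g(O_I\mid O_{\bar I}\cup N_Z)\ge g(O_I\cup N_Z)-16\Delta .\tag{4}$$

Indeed, $\nu_t(Z)\ge g(O_t\mid O_{I\cap[t-1]}\cup O_{\bar I}\cup N_Z)$ for $t\in I$, and these terms telescope. The second inequality is Lemma 2.3(c).

Let $L_j=[j\ell]$, and define

$$\Gamma=\sum_{j=0}^m\big(g(B_{L_j})+g(B_{\bar L_j})\big).$$

We show that the tilted set does well when $\Gamma$ is large, and the balanced set does well when $\Gamma$ is small.

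*The tilted set.* Let $Z=Z^{\rm tilt}$ and condition on $j$. Write $L=L_j$ and $p=1/2-\delta$. The event $t\in Z$ is independent of $\nu_t(Z)$, and $\nu_t(Z)=\nu_t(Z\cap L)$ for $t\in L$. Applying (4) to the pairs $(L,Z\cap L)$ and $(\bar L,Z)$ gives

$$\mathbb E[\operatorname{val}(Z)]\ge p\,\mathbb E[g(O_L\cup N_{Z\cap L})]+(1-p)\,\mathbb E[g(O_{\bar L}\cup N_Z)]-16\Delta .$$

By Lemma 2.2 and non-negativity,

$$\begin{aligned}
\mathbb E[g(O_L\cup N_{Z\cap L})]&\ge(1-p)\,g(O_L)+p\,g(B_L),\\
\mathbb E[g(O_{\bar L}\cup N_Z)]&\ge p\,g(O_{\bar L})+2\delta\,g(B_{\bar L}).
\end{aligned}$$

We have $g(O_L)+g(O_{\bar L})\ge g(O)$. Also $p^2\ge\delta$ and $2\delta(1-p)\ge\delta$, since $\delta\le1/8$. Averaging over $j$, we obtain

$$\mathbb E[\operatorname{val}(Z^{\rm tilt})]\ge\Big(\frac14-\delta^2\Big)g(O)+\frac{\delta\,\Gamma}{m+1}-16\Delta .\tag{5}$$

*The balanced set.* Let $Z=Z^{\rm bal}$, and let $P$ be the union of the windows in which $Z$ has exactly $h$ members. We claim that for every $t$,

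$$\mathbb E\big[\mathbf 1_{\{t\in Z\}}\nu_t(Z)\big]=\mathbb E\big[\mathbf 1_{\{t\in P\}}\nu_t(Z)\big].\tag{6}$$

Let $W$ be the window of $t$. Since $\binom{\ell}{h}=\binom{\ell}{h+1}$, all subsets of $W$ of size $h$ or $h+1$ have the same probability $\pi$. Fix $T\subseteq W\setminus t$ and consider the two events

$$\{t\in Z,\ Z\cap(W\setminus t)=T\}\qquad\text{and}\qquad\{t\in P,\ Z\cap(W\setminus t)=T\}.$$

Each has probability $\pi$ if $|T|\in\{h-1,h\}$, and probability $0$ otherwise. The windows are independent and $\nu_t(Z)$ is determined by $Z\setminus t$, so (6) follows.

By (6) and (4),

$$\mathbb E[\operatorname{val}(Z)]\ge\mathbb E[g(O_P\cup N_Z)]-16\Delta.$$

Given $P$, a level belongs to $Z$ with probability $h/\ell$ if it is in $P$, and with probability $(h+1)/\ell$ otherwise. Lemma 2.2 gives

$$\mathbb E[g(O_P\cup N_Z)\mid P]\ge\frac h\ell\,g(O_P)+\frac1\ell\,g(O_P\cup N_{\bar P}).$$

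The same lemma gives $\mathbb E[g(O_P)]\ge g(O)/2$.

To bound the other term, let $W_1,\dots,W_m$ be the windows. Add the sets $O_{W_j}$ with $W_j\subseteq P$ to $N_{\bar P}$, one at a time. Submodularity and non-negativity give

$$g(O_P\cup N_{\bar P})\ge\sum_{j:\,W_j\subseteq P}g(O_{W_j}\mid B\setminus B_{W_j})=\sum_{j:\,W_j\subseteq P}\big(g(B\setminus N_{W_j})-g(B\setminus B_{W_j})\big).$$

Subadditivity of $T\mapsto g(B\setminus T)$ gives $\sum_{j=1}^m g(B\setminus N_{W_j})\ge g(O)$. Subadditivity of $g$ gives $g(B\setminus B_{W_j})\le g(B_{L_{j-1}})+g(B_{\bar L_j})$, and these bounds sum to at most $\Gamma$. Each window lies in $P$ with probability $1/2$, so

$$\mathbb E[g(O_P\cup N_{\bar P})]\ge\tfrac12\big(g(O)-\Gamma\big).$$

Using $h/\ell=1/2-1/(2\ell)$, we conclude that

$$\mathbb E[\operatorname{val}(Z^{\rm bal})]\ge\Big(\frac14+\frac1{4\ell}\Big)g(O)-\frac{\Gamma}{2\ell}-16\Delta .\tag{7}$$

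Add (5) and (7). The terms in $\Gamma$ cancel by the choice of $\delta$, and $\delta^2\le1/(8\ell)$. ∎

We can now combine the four candidates. Let $A$ be the expected value of the stored solution. The sieves do not depend on $Z^{\rm tilt}$ or $Z^{\rm bal}$. Hence the definition of $\Delta_0$, Lemma 3.2(ii), and Lemmas 3.3 and 3.4 give, respectively,

$$\begin{aligned}
A&\ge\tfrac14f(O^*)+\Delta_0,\\
A&\ge\tfrac14\mathbb E[g(O)]+\mathbb E[\Delta]-\xi,\\
2A&\ge\big(\tfrac12+\tfrac1{8\ell}\big)\mathbb E[g(O)]-32\Delta_0-64\,\mathbb E[\Delta]-2\xi .
\end{aligned}$$

Add these inequalities with weights $32$, $64$ and $1$, and use Lemma 3.2(i). The result is $98A\ge\big(\frac{98}4+\frac1{8\ell}\big)f(O^*)-83\xi$. Therefore

$$A\ge\Big(\frac14+\frac1{784\ell}\Big)f(O^*)-2K\rho v .\tag{8}$$

It remains to remove the guess. For each $v=2^j$ with $j\in\mathbb Z$, run a copy of the structure on the elements satisfying

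$$\rho v/n<f(e\mid\emptyset)\le v.$$

A copy is created when first needed and counts only its own updates. We output the best among $\emptyset$ and the stored solutions, whose values are already known. Each update reaches $O(\log(n/\rho))=O(\log n)$ copies, so (1) gives the claimed number of queries.

If $\mathrm{OPT}_i=0$ there is nothing more to prove. Otherwise consider the copy with $\mathrm{OPT}_i\le v<2\,\mathrm{OPT}_i$. Every present element that it ignores has $f(e\mid\emptyset)\le\rho v/n$. The optimum of this copy therefore has value between $\mathrm{OPT}_i-\rho v$ and $v$. By (8), the expected value of the output is at least

$$\Big(\frac14+\frac1{784\ell}-6K\rho\Big)\mathrm{OPT}_i\ge\Big(\frac14+\frac1{1500\ell}\Big)\mathrm{OPT}_i .$$

The theorem follows because $\ell\le(3K)^{2/3}$. ∎

## 4 Lower Bound

In this section we show that the exponent $2/3$ cannot be improved. The *directed cut function* of a weighted digraph maps a vertex set $S$ to the total weight of the arcs with tail in $S$ and head outside $S$. It is non-negative and submodular. We first construct an acyclic digraph in which all directed cuts are small.

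**Lemma 4.1.** *Let $\kappa\ge2$ be an integer and let $K=4\kappa^3$. There are non-negative integers $w_{ts}$, for $1\le s<t\le K$, with total $0<W\le K^5$, such that every $u\in[0,1]^K$ satisfies*

$$\sum_{s<t}w_{ts}\,u_t(1-u_s)\le\Big(\frac14+\frac1{\kappa^2-1}\Big)W .$$

*Proof.* Let $M=\kappa^3$ and $\phi(j)=\max\{0,M-|j|\}$ for $j\in\mathbb Z$. Then $\|\phi\|_2^2=(2M^3+M)/3$. Let $J$ have distribution $\lambda(j)=\phi(j)^2/\|\phi\|_2^2$, and let $X_0,X_1,X_2$ be uniform on $[\kappa^2]$, all four independent. Write $X^+=\max\{X_1,X_2\}$ and $X^-=\min\{X_1,X_2\}$. Consider the random arc

$$\text{from}\quad J+X_0+X^+\quad\text{to}\quad J+X_0+X^- .$$

We bound the probability that a fixed vertex set cuts this arc. Encode the set by $z:\mathbb Z\to\{-1,1\}$, with value $1$ on its members. The indicator that an arc from $t$ to $s$ is cut equals

$$\tfrac14\big(1+z(t)-z(s)-z(t)z(s)\big).$$

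Let $\bar z_j=\mathbb E[z(j+X_0)]$, and let $\pi^\pm$ be the distribution of $J+X^\pm$. The expectations of $z$ at the tail and at the head are $\sum_j\pi_j^+\bar z_j$ and $\sum_j\pi^-_j\bar z_j$.

The expectation of their product is $\mathbb E[\bar z_{J+X_0}^2]$, because $X_1$ and $X_2$ are independent. Moreover, $J+X_0$ has distribution $(\pi^++\pi^-)/2$. Summing over the $j$ with $\pi_j^++\pi_j^->0$ and maximizing each quadratic, we get

$$\begin{aligned}
4\,\mathbb P(\text{the arc is cut})-1
&=\sum_j\Big((\pi_j^+-\pi_j^-)\bar z_j-\frac{\pi_j^++\pi_j^-}2\,\bar z_j^2\Big)\\
&\le\sum_j\frac{(\pi_j^+-\pi_j^-)^2}{2(\pi_j^++\pi_j^-)}
\le\sum_j\Big(\sqrt{\pi_j^+}-\sqrt{\pi_j^-}\Big)^2 .
\end{aligned}$$

The function $(x,y)\mapsto(\sqrt x-\sqrt y)^2$ is convex, and $\pi_j^\pm=\mathbb E[\lambda(j-X^\pm)]$. By Jensen's inequality, the last sum is at most

$$\frac{\mathbb E\big[\sum_j(\phi(j-X^+)-\phi(j-X^-))^2\big]}{\|\phi\|_2^2}\le\frac{2M\kappa^4}{2M^3/3}=\frac3{\kappa^2}.$$

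Here we used that a unit shift moves $\phi$ by $\sqrt{2M}$ in Euclidean norm, and that $X^+-X^-\le\kappa^2$.

The arc is a loop with probability $1/\kappa^2$, and loops are never cut. Conditioned on not being a loop, the arc is cut with probability at most

$$\frac{1+3/\kappa^2}{4(1-1/\kappa^2)}=\frac14+\frac1{\kappa^2-1}.$$

All endpoints lie in an interval of at most $2M+2\kappa^2\le K$ integers, which we translate into $[K]$. For $s<t$, let $w_{ts}$ be the probability of the arc from $t$ to $s$, multiplied by $\kappa^6\|\phi\|_2^2$. These numbers are integers, and their total is at most $\kappa^{15}\le K^5$. We have proved the inequality for $u\in\{0,1\}^K$. It extends to $[0,1]^K$ because the left side is multilinear. ∎

We now turn this digraph into a dynamic instance.

**Theorem 4.2.** *Let $\kappa,r\ge2$ be integers, let $K=4\kappa^3$, and let $n\ge2Kr^{K-1}$. Every $(1/4+6/\kappa^2)$-approximation algorithm makes at least $r/(K^5\ln n)$ queries per update. This holds for directed cut functions, even if the algorithm knows the update sequence and may query any subset of the ground set at any time.*

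*Proof.* We start with the updates, which are not random. Take a forest of

$$\tau=\Big\lfloor\frac n{2Kr^{K-1}}\Big\rfloor$$

complete $r$-ary trees, with roots at level $1$ and leaves at level $K$. Each node $x$ at level $t$ has its own block $B_x$ of $r^{K-t}$ elements. Traverse the forest depth first, inserting $B_x$ on entering $x$ and deleting it on leaving $x$. This takes $2K\tau r^{K-1}\le n$ updates.

For a node $x$ at level $t$, let $x_1,\dots,x_t=x$ be the path from its root. Just after the block of a leaf $y$ is inserted, the present elements are exactly $B_{y_1}\cup\dots\cup B_{y_K}$. We evaluate the algorithm only at these times.

Next we define the random function. Let $\eta=1/\kappa^2$. For each non-root node $x$, let $N_x$ be a random subset of the block of its *parent*, containing each element with probability $\eta$. All these choices are independent. For every node $x$ at level $t$ and every $s<t$, add an arc from each element of $B_x$ to each element of $N_{x_{s+1}}$, of weight

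$$\frac{w_{ts}}{|B_x|\,|B_{x_s}|},$$

with $w_{ts}$ from Lemma 4.1. Let $f$ be the directed cut function of this digraph.

For a set $S$ of elements present at leaf $y$, put $u_t=|S\cap B_{y_t}|/|B_{y_t}|$. Then

$$f(S)=\sum_{s<t}w_{ts}\,u_t\,\frac{|N_{y_{s+1}}\setminus S|}{|B_{y_s}|}\le W .\tag{9}$$

*The optimum is large.* At leaf $y$, take all present elements outside $N_{y_2}\cup\dots\cup N_{y_K}$. In each term of (9), the two random factors are independent, with expectations at least $1-\eta$ and exactly $\eta$. The expected optimum at every leaf is thus at least

$$\eta(1-\eta)W .\tag{10}$$

*A fixed list of outputs is poor.* Fix a list $\mathcal S=(S_y)_y$ containing one set of present elements for each leaf. Let $\Phi(\mathcal S)$ be the average of $f(S_y)$ over the leaves, and put

$$\mu=\frac14+\frac1{\kappa^2-1}.$$

By (9) and Lemma 4.1, $\mathbb E[\Phi(\mathcal S)]\le\eta\mu W$.

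Also by (9), $\Phi(\mathcal S)$ is a linear combination of the independent indicators $\mathbf 1_{\{e\in N_x\}}$, with fixed coefficients $c_{x,e}\ge0$. Let $W_s=\sum_{t>s}w_{ts}$. A node $x$ at level $s+1$ lies on the paths of a $1/(\tau r^s)$ fraction of the leaves. Hence

$$c_{x,e}\le\frac1{\tau r^s}\cdot\frac{W_s}{r^{K-s}}=\frac{W_s}{\tau r^K}.$$

There are $\tau r^K$ pairs $(x,e)$ with $x$ at level $s+1$. It follows that

$$\sum_{x,e} c_{x,e}^2\le\frac{\sum_sW_s^2}{\tau r^K}\le\frac{W^2}{\tau r^K}.$$

Hoeffding's inequality now gives

$$\mathbb P\big(\Phi(\mathcal S)>\eta\mu W+\eta^2W\big)\le\exp\Big(-\frac{2\eta^4W^2}{\sum_{x,e} c_{x,e}^2}\Big)\le\exp(-2\eta^4\tau r^K).\tag{11}$$

*Few queries allow few lists.* On every subset of the ground set, the value of $f$ is an integer multiple of $r^{-2K}$ and is at most $nW$. Since $r^{2K}\le n^3$ and $W\le n^5$, every query has at most $n^{10}$ possible answers. Set

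$$T=\frac{\eta^4\tau r^K}{10\ln n}.$$

Fix the random bits of the algorithm. It is then a decision tree, and its runs with at most $T$ queries produce at most $n^{10T}=\exp(\eta^4\tau r^K)$ different lists. By (11), the probability that any of these lists has $\Phi>\eta\mu W+\eta^2W$ is at most

$$\exp(-\eta^4\tau r^K)\le\exp\big(-2^{4\kappa^3}/\kappa^8\big)\le\eta^2 .$$

Suppose that an $\alpha$-approximation algorithm makes at most $\eta^2T$ queries in expectation on every instance. By Markov's inequality, it exceeds $T$ queries with probability at most $\eta^2$. Since $\Phi\le W$ always, the list it outputs satisfies

$$\mathbb E[\Phi]\le\eta\mu W+3\eta^2W .$$

Comparing with (10) gives $\alpha(1-\eta)\le\mu+3\eta$. As $\alpha\le1$ and $\mu\le1/4+4\eta/3$, this forces $\alpha<1/4+6\eta$.

A $(1/4+6/\kappa^2)$-approximation therefore makes more than $\eta^2T$ queries in expectation on some instance. Finally, $\tau r^K\ge nr/(4K)$ and $\eta^6=(4/K)^4$, so

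$$\eta^2T\ge\frac{256\,nr}{40K^5\ln n}\ge n\cdot\frac r{K^5\ln n}.$$

This proves the theorem. ∎

Together, the two theorems determine the trade-off.

**Corollary 4.3.** *The following hold for fully dynamic unconstrained submodular maximization, with absolute constants in the $\Theta$-notation.*

- *(i) For every fixed $\varepsilon\in(0,1/4]$ and all sufficiently large $n$, the optimal number of queries per update for ratio $1/4+\varepsilon$ is $n^{\Theta(\varepsilon^{3/2})}$.*
- *(ii) For all sufficiently large $n$ and $\log^{15}n\le q\le n$, the best ratio achievable with $q$ queries per update is $1/4+\Theta\big((\log q/\log n)^{2/3}\big)$.*

*Proof.* (i) Let $c$ be the constant of Theorem 3.1. If $\varepsilon\le c$, apply that theorem with $K=\lfloor(c/\varepsilon)^{3/2}\rfloor$. If $\varepsilon>c$, run the $1/2$-approximation of [7] after every update. It makes $O(n)$ queries, and $1=O(\varepsilon^{3/2})$ in this range.

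For the lower bound, apply Theorem 4.2 with $\kappa=\lceil\sqrt{6/\varepsilon}\,\rceil$ and $r=\lfloor(n/(2K))^{1/(K-1)}\rfloor$. Here $K=4\kappa^3=O(\varepsilon^{-3/2})$.

(ii) Apply Theorem 3.1 with $K=\lceil2\log n/\log q\rceil$. The algorithm has the required ratio and makes $O(\sqrt q\log^7n)\le q$ queries per update.

For the converse, let $\kappa$ be the largest integer with $4\kappa^3\le\log n/(3\log q)$. If $\kappa<2$, then $\log q/\log n=\Omega(1)$ and the claim is trivial. Otherwise take $K=4\kappa^3$ and $r=\lceil q^2\rceil$. Then

$$2Kr^{K-1}\le r^K\le q^{3K}\le n\qquad\text{and}\qquad\frac r{K^5\ln n}\ge\frac{q^2}{\log^6n}>q .$$

Theorem 4.2 rules out the ratio $1/4+6/\kappa^2=1/4+O\big((\log q/\log n)^{2/3}\big)$. ∎

A cardinality constraint with $k=n$ is vacuous, so the lower bound also applies to constrained problems.

**Corollary 4.4.** *Fix $\varepsilon>0$. No fully dynamic algorithm for non-monotone submodular maximization under a cardinality constraint $k$, or a matroid constraint of rank $k$, achieves ratio $1/4+\varepsilon$ with $n^{o(1)}$ queries per update for all $k\le n$.*

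## 5 Conclusion and Future Work

In fully dynamic unconstrained submodular maximization, the random subset is asymptotically optimal among algorithms with subpolynomial update time. An improvement by $\varepsilon$ costs $n^{\Theta(\varepsilon^{3/2})}$ queries per update.

Our bounds do not determine the constant in this exponent, and hence do not give the exact ratio at a particular budget such as $\sqrt n$. They also leave open whether $\sqrt2-1$ is the best factor for estimating the optimal value in polylogarithmic time, and whether ratio $1/4$ can be approached in polylogarithmic time under a cardinality constraint.
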